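# Censoring-robust regression analysis of composite survival endpoints: a characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

Regression models for while-alive loss rates, mean event counts and restricted mean survival times are fitted with the help of a censoring model, whereas regression models for intensities need none. We determine exactly when such help can be avoided, for an arbitrary estimand of a recurrent and terminal event history. Suppose that independent censoring depends in an unknown way on covariates and past events. Then uniformly valid and consistent regression inference exists if and only if every level set of the estimand is a pointwise closed convex constraint on the intensities. If this condition holds, not knowing the censoring mechanism costs nothing in the optimal error exponent. If it fails, there is a fixed alternative against which no test has power above its size, at any sample size and however light the censoring. It follows that no nonconstant, continuous, finite-dimensional estimand satisfies the condition. The smallest extension of the while-alive rate that does is its full dynamic prediction function. We also show that while-alive spline regression, with positive weights on death and on a recurrent event, needs an auxiliary assumption even when censoring depends on baseline covariates alone.

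## 1 Introduction

Many clinical trials record both repeated nonfatal events and death. The while-alive loss rate summarizes these outcomes as the expected weighted number of events divided by the expected time alive (Mao, 2023; Schmidli et al., 2023). Fang, Uno and Li (2025) developed a regression model for this rate with time-varying coefficients. Their model leaves the dependence between events unspecified. Their estimator, however, uses inverse probability of censoring weights, and its validity rests on a second model for the censoring time.

Regression methods for event histories divide into two groups in this respect. Models for hazards and intensities can be fitted without reference to the censoring distribution (Cox, 1972; Andersen et al., 1993). Direct models for the mean event count (Ghosh and Lin, 2002), the restricted mean survival time (Tian et al., 2014) and the average hazard (Uno et al., 2024) all use an auxiliary model. Augmented and doubly robust estimators add working models for the outcome (Robins and Rotnitzky, 1992; Cortese and Scheike, 2026; Fang, Zhao and Li, 2026). One would like an interpretable summary whose regression is valid whenever the regression model itself is correct.

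Several earlier results bear on whether this is possible. Robins and Ritov (1997) showed that a mean under missingness at random cannot be estimated uniformly consistently without using the selection probabilities. Robins, Rotnitzky and van der Laan (2000) and Ying (2024) related robustness of estimating functions to convexity. Testability in general is governed by separation of convex hulls (Le Cam, 1986; Larsson et al., 2026). Sets of laws that are closed under switching over time are called rectangular, m-stable or fork-convex (Epstein and Schneider, 2003; Delbaen, 2006; Ramdas et al., 2022). Delbaen described them by pointwise convex constraints in continuous filtrations. Ramdas et al. showed that supermartingale tests have no power against the fork-convex hull of a hypothesis, although other tests can. To our knowledge, no earlier work identifies the estimands for which some procedure is valid under unknown censoring.

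In this paper, we give a necessary and sufficient condition. It covers every estimand, with no assumption of smoothness or finite dimension, and every procedure. The main step shows that an arbitrarily small amount of unmodeled censoring forces each level set of the estimand to be closed under unrestricted switching of intensities. We then derive consequences for composite endpoints. Finally, we treat the model of Fang, Uno and Li under their narrower assumption that censoring is independent of the event history given baseline covariates.

## 2 Motivating example

Consider a two-year study in which death is the only event and occurs at the end of a year. There are two equally common kinds of patients. The first survives the two years with successive probabilities $0.5$ and $0.8$, and the second with probabilities $0.8$ and $0.35$. Their while-alive rates are $0.6/1.5$ and $0.72/1.8$, both equal to $0.4$ deaths per year.

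Suppose that 60% of the first kind of survivors drop out at the start of the second year, and none of the second kind do. The pooled records then have successive survival probabilities $0.65$ and $0.44$. They have exactly the law of records from a homogeneous population with completely independent dropout and while-alive rate $0.714/1.65\approx0.433$.

Now let the kind of patient be determined by a recorded covariate, but so irregularly that a sample cannot reveal how. Censoring is independent given the covariate, and the regression model with constant rate $0.4$ is correct. Yet the data cannot exclude $0.433$. The two kinds of patients have the same rate, but joining the first year of one to the second year of the other gives a different rate. We show that this failure under switching is essentially the only obstruction.

## 3 Methods

### 3.1 Event histories and the while-alive measure

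Follow-up ends at time $\tau$. There are $K\ge0$ types of recurrent event, with counting processes $N_1,\dots,N_K$. Death occurs at time $D$, has counting process $N_D$, and stops the other processes.

A *history* $h=((t_1,k_1),\dots,(t_j,k_j))$ lists the ordered times and types of recurrent events, and $h_s$ is its part strictly before $s$. A *state* $x=(t,h)$, with $t_j<t\le\tau$, describes a patient alive at $t$ with history $h$. Let $\nu$ be the measure on histories that is counting measure in $j$ and the types and Lebesgue measure in the times. Put $m(dx)=dt\,\nu(dh)$. States with $j$ events have measure $K^j\tau^{j+1}/(j+1)!$, so $m$ is finite.

An *intensity* is a measurable function $\lambda=(\lambda_1,\dots,\lambda_K,\lambda_D)$ of the state. It determines a law $P_\lambda$ for the uncensored outcome, and no Markov property is assumed. For a function $u$ of the state, write $\Gamma_u(t,h)=\int_0^tu(s,h_s)\,ds$. The density of being alive at $t$ with history $h$ is

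$$
p_\lambda(t,h)=\exp\{-\Gamma_{\mathbf 1^\top\lambda}(t,h)\}\prod_{i=1}^j\lambda_{k_i}(t_i,h_{t_i}).
$$

Given nonnegative weights $w=(w_1,\dots,w_K,w_D)\ne0$, the cumulative loss is $L(t)=\sum_{k=1}^Kw_kN_k(t)+w_DN_D(t)$. The while-alive loss rate is

$$
l_\lambda(t)=\frac{E_\lambda L(t)}{E_\lambda(D\wedge t)}
=\frac{\int_{s\le t}p_\lambda\,w^\top\lambda\,dm}{\int_{s\le t}p_\lambda\,dm}. \tag{1}
$$

### 3.2 Regression without a censoring model

We work under the following conditions.

(i) Every component of the intensity lies in $[a,b]$, where $0<a<b<\infty$ are fixed and arbitrary.

(ii) Censoring is independent in the counting process sense (Andersen et al., 1993). It leaves $\lambda$ unchanged and has a hazard $\alpha(x)\in[0,\bar\alpha]$, where $\bar\alpha>0$ is fixed and arbitrary.

(iii) Patients are independent and identically distributed. The baseline covariate $Z$ has an atomless law $F$ on $\mathbb R^p$.

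Let $\Lambda$ be the set of intensities satisfying (i), regarded as a closed subset of $L^1(m)$. Condition (ii) implies positivity, with constant $\epsilon=e^{-\bar\alpha\tau}$. Put $q_{\lambda,\alpha}=p_\lambda e^{-\Gamma_\alpha}$. The law $Q_{\lambda,\alpha}$ of an observed record has density $q_{\lambda,\alpha}\lambda_D$ at a death, $q_{\lambda,\alpha}\alpha$ at a censoring, and $q_{\lambda,\alpha}(\tau,\cdot)$ at completed follow-up.

Given $Z=z$, the record has law $Q_{\lambda_z,\alpha_z}$, where both hazards are jointly measurable in $(z,x)$. We write $\mathbb Q_{\lambda,\alpha}$ for the joint law of the covariate and the record.

An *estimand* is any map $\Psi$ from $\Lambda$ to a set $\Theta$. A regression model specifies $\Psi(\lambda_z)=\theta(z)$ for a function $\theta(\cdot)$ in some class. In while-alive regression, $\Psi(\lambda)$ is the curve $l_\lambda$ or its values at finitely many landmarks, and

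$$
\eta\{l_{\lambda_z}(t)\}=\beta(t)^\top z \tag{2}
$$

for a link function $\eta$. Define

$$
\mathbb M(\theta)=\{\lambda:\Psi(\lambda_z)=\theta(z)\text{ for }F\text{-almost all }z\},\qquad
H(\theta)=\{\mathbb Q_{\lambda,\alpha}:\lambda\in\mathbb M(\theta),\ 0\le\alpha\le\bar\alpha\}.
$$

The hypothesis $H(\theta)$ asserts the regression function and nothing else. The *size* of a possibly randomized test is the supremum of its rejection probability over $H(\theta)$.

**Definition 1.** The estimand $\Psi$ is *censoring-robust* if, for every $\theta(\cdot)$, there are tests of $H(\theta)$ whose size tends to zero and whose power tends to one at each $\mathbb Q_{\lambda,\alpha}$ with $\lambda\notin\mathbb M(\theta)$.

Inverting these tests gives confidence sets that have uniform coverage and exclude each false regression function with probability tending to one.

**Definition 2.** A nonempty set $\mathcal M\subset\Lambda$ is an *intensity model* if there are closed convex sets $\mathcal K(x)\subset[a,b]^{K+1}$ such that

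$$
\mathcal M=\{\lambda\in\Lambda:\lambda(x)\in\mathcal K(x)\text{ for }m\text{-almost all }x\}.
$$

Such a model constrains each state separately. Examples are obtained by specifying one component of $\lambda$, the weighted sum $w^\top\lambda$, or the ratio of two components.

### 3.3 Characterization and asymptotic properties

**Theorem 1.** *Under conditions (i)–(iii), $\Psi$ is censoring-robust if and only if each of its nonempty level sets is an intensity model.*

*Moreover, suppose that the nonempty level set $\{\Psi=\theta_0\}$ is not an intensity model. For every constant $\alpha_0\in(0,\bar\alpha)$ there is a $\lambda^*\in\Lambda$ with $\Psi(\lambda^*)\ne\theta_0$ such that, for every sample size $n$ and every test $\phi$,*

$$
E_{\mathbb Q_{\lambda^*,\alpha_0}}\phi\ \le\ \sup_{\mathbb Q\in H(\theta_0)}E_{\mathbb Q}\,\phi. \tag{3}
$$

The proof is given in Appendices A.1–A.3. The alternative in (3) does not depend on $n$. Under it, the covariate is irrelevant and censoring is exponential and completely independent. The conclusion therefore applies to every regression model with an unrestricted intercept.

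For estimands that satisfy the condition, much more than consistency is available.

**Theorem 2.** *Suppose that every nonempty level set of $\Psi$ is an intensity model, and let $\mathbb M(\theta)$ be nonempty.*

*(a) There are statistics $\mathcal E_n$, not involving the censoring hazard, such that $\Pr(\sup_n\mathcal E_n\ge1/\gamma)\le\gamma$ for all $\gamma\in(0,1)$ and all laws in $H(\theta)$.*

*(b) For $\lambda\notin\mathbb M(\theta)$ and any $\alpha$, define the Kullback–Leibler information*

$$
I(\lambda,\alpha)=\min_{\lambda'\in\mathbb M(\theta)}\mathrm{KL}(\mathbb Q_{\lambda,\alpha}\,\|\,\mathbb Q_{\lambda',\alpha}).
$$

*Almost surely under $\mathbb Q_{\lambda,\alpha}$,*

$$
\liminf_{n\to\infty}n^{-1}\log\mathcal E_n\ \ge\ I(\lambda,\alpha)\ \ge\ \epsilon I(\lambda,0)\ >\ 0.
$$

*Any tests whose power at $\mathbb Q_{\lambda,\alpha}$ is bounded away from zero have size at least $\exp\{-nI(\lambda,\alpha)-o(n)\}$, even if $\alpha$ is known.*

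*(c) Let $\mathbb M(\theta')$ also be nonempty, and let $\kappa$ be the infimum of $1-\int(d\mathbb Q_{\lambda,0}\,d\mathbb Q_{\lambda',0})^{1/2}$ over $\lambda\in\mathbb M(\theta)$ and $\lambda'\in\mathbb M(\theta')$. There is a test between $H(\theta)$ and $H(\theta')$ whose two worst-case error probabilities sum to at most $(1-\epsilon\kappa)^n$.*

The proof is given in Appendix A.4. By (a) and (b), one statistic is valid in finite samples and attains, at every alternative, the best error exponent available to an analyst who knows the censoring mechanism. The bound in (c) may be compared with the standard lower bound $\frac12(1-\kappa)^{2n}$ for uncensored data.

**Remark 1.** Inequality (3) also applies to treatment effects. Adjoin a randomized control arm with a fixed law satisfying $\Psi=\theta_0$. The assignments and control records can be simulated, so any two-arm test is a randomized test covered by (3). Hence no test of no treatment effect has power above its size when the treated arm follows $(\lambda^*,\alpha_0)$. If $\Theta$ is a metric space, let $\Delta$ be half the distance between $\theta_0$ and $\Psi(\lambda^*)$. Apply (3) to the test that rejects when an estimator is at least $\Delta$ from $\theta_0$. It follows that every estimator of the treated-arm value has error at least $\Delta$ with worst-case probability at least $1/2$.

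**Remark 2.** For the while-alive rate, the difficulty comes from not knowing $\alpha$. Let $Y(s)$ indicate being alive and uncensored just before $s$. If $\alpha$ is known, then $\int_0^tY(s)e^{\Gamma_\alpha}\{dL(s)-l_{\lambda_Z}(t)\,ds\}$ has conditional mean zero and bounded variance, and gives the usual weighted estimating equations.

## 4 Implications for composite endpoints

We first ask whether a different numerical summary could replace the while-alive rate.

**Theorem 3.** *If $\Psi:\Lambda\to\mathbb R^q$ is continuous and censoring-robust, then $\Psi$ is constant.*

Thus (3) applies to the while-alive rate at any finite set of landmarks, with any weights. It also applies to finitely many survival probabilities, restricted means or mean event counts, and to any nonconstant continuous function of these.

We next ask how much more must be modeled. Define the dynamic prediction function

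$$
V_\lambda(t,h)=E_\lambda\bigl[L(\tau)-L(t)-l_\lambda(\tau)\{(D\wedge\tau)-t\}\ \big|\ \text{state }(t,h)\bigr].
$$

This is a patient's expected future loss in excess of the population rate. We identify functions that agree $m$-almost everywhere.

**Theorem 4.** *(a) The estimand $\lambda\mapsto(l_\lambda(\tau),V_\lambda)$ is censoring-robust. Every censoring-robust estimand that determines $l_\lambda(\tau)$ also determines $V_\lambda$.*

*(b) Let $\Psi(\lambda)=(E_\lambda f)_{f\in\mathcal F}$, where $\mathcal F$ is any family of integrable outcomes containing $L(\tau)$ or $D\wedge\tau$. Then $\Psi$ is censoring-robust if and only if it determines $\lambda$.*

Both theorems are proved in Appendix A.5. Part (a) identifies the unique smallest robust extension of the while-alive rate. It is the regression on the full history that appears in the augmentation term of Robins and Rotnitzky (1992).

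Part (b) shows that a robust family of population means cannot contain the mean event burden and also leave the dependence between events unspecified. For example, when $K\ge1$, the survival curve and all mean count functions together are not robust. They are unchanged if $\lambda(t,h)$ is replaced by its average over survivors at $t$. In contrast, the distribution of the time to the first event is a robust family of means, because its level sets specify only $\mathbf 1^\top\lambda(t,\emptyset)$.

## 5 Extension to censoring that depends only on baseline covariates

Fang, Uno and Li assume that censoring is independent of the entire event history given $Z$. In our notation, $\alpha_z$ depends only on time. We call this *baseline-dependent censoring*. When $K=0$ it coincides with condition (ii), so Theorems 1–4 apply as stated.

For finitely many landmarks, the impossibility persists for every $K$ and all weights. Fix recurrent intensities that depend only on time, and regard the landmark rates as a function of a death hazard $\lambda_D(t)$. This function is continuous. It is nonconstant if $w_D>0$ and the recurrent intensities are constant, or if $w_D=0$ and their weighted sum is strictly increasing. Theorems 1 and 3 with $K=0$ now give (3), since the recurrent events can be simulated from the follow-up time.

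This argument does not cover a spline model that holds at every horizon. Such a model is more restrictive, and the indistinguishable alternative must itself be a spline. The next result handles both requirements.

**Theorem 5.** *Let $K\ge1$, $w_1>0$, $w_D>0$ and $\alpha_0\in(0,\bar\alpha)$. Let $\lambda^\circ$ be a continuously differentiable function of time alone, with values in $(a,b)^{K+1}$ on $[0,\tau]$. Suppose that its while-alive curve $l$ has $l'\ne0$ throughout $[c,\tau]$, where $0<c<\tau$.*

*There is a $\delta_0>0$ with the following property. If $\tilde l\in C^2(0,\tau]$ equals $l$ on $(0,c]$ and $\|\tilde l-l\|_{C^2[c,\tau]}\le\delta_0$, then*

$$
Q_{\tilde\lambda,\alpha_0}=\tfrac12Q_{\lambda^+,\alpha^+}+\tfrac12Q_{\lambda^-,\alpha^-} \tag{4}
$$

*for some $\tilde\lambda,\lambda^+,\lambda^-\in\Lambda$ and censoring hazards $\alpha^\pm(t)\in[0,\bar\alpha]$ depending only on time. Here $\tilde\lambda$ has while-alive curve $\tilde l$, and both $\lambda^\pm$ have while-alive curve $l$ on all of $(0,\tau]$.*

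**Corollary 1.** *Take model (2) with a log link, $w_1,w_D>0$ and $Z=(1,A,W)$, where $A$ is a randomized binary treatment and $W$ is continuous. Suppose that the spline basis spans $1$, $t$ and $(t-c)_+^3$, and that censoring is baseline-dependent and otherwise restricted only by (ii).*

*For every sufficiently small $\delta\ne0$, there is a law in the model with $\beta_A(t)=\delta(t-c)_+^3$ against which no test of $\beta_A\equiv0$ has power above its size. For every $n$ and every estimator,*

$$
\sup\ \Pr\bigl\{|\hat\beta_A(\tau)-\beta_A(\tau)|\ge|\delta|(\tau-c)^3/2\bigr\}\ \ge\ 1/2,
$$

*where the supremum is over laws satisfying the spline model at every horizon.*

The proofs are given in Appendix A.6.

## 6 Discussion

The censoring model in while-alive regression cannot be removed by a better estimator. It can only be exchanged for another assumption, such as an outcome model or quantitative smoothness in the covariates. Under general independent censoring, Theorem 1 lists all estimands that need no such assumption, and Theorem 4 gives the least that must be added to the while-alive rate.

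The impossibility concerns uniform validity. It does not exclude estimators that are consistent at each fixed law with no guaranteed rate. It also does not depend on having an exactly continuous covariate. By the proof of Lemma 2, a mixture such as (4) is hidden by $J$ equally likely covariate patterns, up to total variation distance $\binom n2/J$.

Three limitations remain. First, we assume bounded positive intensities and independent patients, and do not characterize cluster-correlated data. Second, the statistic in Theorem 2 is an infinite mixture, intended to establish what is attainable. Third, we do not have a complete characterization under baseline-dependent censoring when $K\ge1$. More estimands are robust in that setting, such as the marginal event rate among survivors. In particular, Theorem 5 does not settle the all-horizon model with $w_D=0$.

## Appendix

### A.1 Mixtures of observed-data laws

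We first record a continuity property. If $\lambda^n\to\lambda$ in $\Lambda$, every subsequence has a further subsequence converging almost everywhere. Along it, Fubini's theorem and bounded convergence give almost everywhere convergence of $p_{\lambda^n}$ and of the densities of $Q_{\lambda^n,\alpha}$. Thus $p_{\lambda^n}/p_\lambda\to1$ in measure, and $Q_{\lambda^n,\alpha}\to Q_{\lambda,\alpha}$ in total variation by Scheffé's lemma. Since $p_\lambda\le b^j$ on states with $j$ events, (1) is also continuous in $\lambda$.

**Lemma 1.** *Let $0<\pi<1$, $q_i=q_{\lambda^i,\alpha^i}$ and $g=\pi q_1/\{\pi q_1+(1-\pi)q_2\}$. Then*

$$
\pi Q_{\lambda^1,\alpha^1}+(1-\pi)Q_{\lambda^2,\alpha^2}=Q_{\lambda,\alpha},\qquad
(\lambda,\alpha)=g(\lambda^1,\alpha^1)+(1-g)(\lambda^2,\alpha^2).
$$

*Proof.* Along any history, $q=\pi q_1+(1-\pi)q_2$ starts at one. Between events it satisfies $\partial_tq=-q(\mathbf 1^\top\lambda+\alpha)$, and an event of type $k$ multiplies it by $\lambda_k$. Hence $q=q_{\lambda,\alpha}$. The mixed densities at death and at censoring are $q\lambda_D$ and $q\alpha$. ∎

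We can steer the weight $g$ while keeping the observed censoring hazard constant. Put $\bar u=\min(\alpha_0,\bar\alpha-\alpha_0)$. For a measurable function $u$ of the state with $|u|\le\bar u$, define

$$
g=\frac{\pi e^{\Gamma_u}p_{\lambda^1}}{\pi e^{\Gamma_u}p_{\lambda^1}+(1-\pi)p_{\lambda^2}},\qquad
\alpha^1=\alpha_0-(1-g)u,\qquad \alpha^2=\alpha_0+gu. \tag{A.1}
$$

Both hazards lie in $[0,\bar\alpha]$. Since $\alpha^2-\alpha^1=u$, this $g$ is the weight in Lemma 1. Since $g\alpha^1+(1-g)\alpha^2=\alpha_0$,

$$
\pi Q_{\lambda^1,\alpha^1}+(1-\pi)Q_{\lambda^2,\alpha^2}=Q_{g\lambda^1+(1-g)\lambda^2,\ \alpha_0}. \tag{A.2}
$$

The next lemma uses the device of Robins and Ritov (1997).

**Lemma 2.** *If $Q_{\lambda^*,\alpha_0}=\pi Q_{\lambda^1,\alpha^1}+(1-\pi)Q_{\lambda^2,\alpha^2}$ and $\Psi(\lambda^1)=\Psi(\lambda^2)=\theta_0$, then (3) holds.*

*Proof.* Partition the covariate space into $J$ cells of probability $1/J$. Independently label each cell 1 with probability $\pi$ and 2 otherwise, and use $(\lambda^i,\alpha^i)$ in cells labeled $i$. Every labeling gives a law in $H(\theta_0)$.

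Average the law of the sample over labelings. Given covariates that lie in distinct cells, the records are independent with law $Q_{\lambda^*,\alpha_0}$. Two covariates share a cell with probability at most $\binom n2/J$. Hence the left side of (3) exceeds the right side by at most $\binom n2/J$. Let $J\to\infty$. ∎

### A.2 From light censoring to unrestricted switching

Call $\mathcal M\subset\Lambda$ *stable* if $g\lambda^1+(1-g)\lambda^2\in\mathcal M$ for all $\lambda^1,\lambda^2\in\mathcal M$ and all measurable $g$ with values in $[0,1]$. The weights in (A.1) are far more restricted. Their jumps are fixed by Bayes' rule, and their log odds can be steered only at speed $\bar u$. The following lemma removes both restrictions.

**Lemma 3.** *Let $\mathcal M\subset\Lambda$ be nonempty and closed. Suppose that it contains $g\lambda^1+(1-g)\lambda^2$ whenever $\lambda^1,\lambda^2\in\mathcal M$ and $g$ has the form (A.1). Then $\mathcal M$ is stable.*

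*Proof.* All norms are those of $L^1(m)$. For $\lambda^\circ\in\mathcal M$, define

$$
T(\lambda^\circ)=\{\delta\in L^1(m;\mathbb R^{K+1}):\operatorname{dist}(\lambda^\circ+s\delta,\mathcal M)=o(s)\text{ as }s\downarrow0\}.
$$

This is a closed cone containing zero. We abbreviate it to $T$.

*Step 1: $T$ is convex, and $e^{\Gamma_u}T\subset T$ for every bounded $u$.* Given $\delta^1,\delta^2\in T$, choose $\lambda^{i,s}\in\mathcal M$ with $(\lambda^{i,s}-\lambda^\circ)/s\to\delta^i$. Combine them by (A.1), holding $\pi$ and $u$ fixed. Since $p_{\lambda^{1,s}}/p_{\lambda^{2,s}}\to1$ in measure, the weights converge boundedly in measure to

$$
g_0=\frac{\pi e^{\Gamma_u}}{\pi e^{\Gamma_u}+1-\pi}.
$$

Therefore $g_0\delta^1+(1-g_0)\delta^2\in T$. Taking $u=0$ shows that $T$ is convex. Taking $\delta^2=0$, dividing by $\pi$ and letting $\pi\downarrow0$ gives $e^{\Gamma_u}\delta^1\in T$ when $|u|\le\bar u$. For a general bounded $u$, apply this $n$ times with $u/n$, where $n$ is large.

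*Step 2: if $\delta\in T$, $f\ge0$ is measurable and $f\delta\in L^1$, then $f\delta\in T$.* For bounded measurable $v$, put

$$
u_n(t,h)=n\{v(t,h)-v(t-1/n,h_{t-1/n})\,1(t>1/n)\}.
$$

Each $u_n$ is bounded, and

$$
\Gamma_{u_n}(t,h)=n\int_{(t-1/n)_+}^tv(s,h_s)\,ds.
$$

By Lebesgue's differentiation theorem, $\Gamma_{u_n}\to v$ boundedly almost everywhere. Step 1 and closedness give $e^v\delta\in T$. Now take $e^v=\min\{n,\max(f,1/n)\}$ and use dominated convergence.

*Step 3: $g(\lambda^1-\lambda^\circ)\in T$ for all $\lambda^1\in\mathcal M$ and measurable $g\in[0,1]$.* The ratio $\zeta=p_{\lambda^1}/p_{\lambda^\circ}$ is positive. It is at most $(b/a)^je^{(K+1)b\tau}$ on states with $j$ events, and so is integrable. Use (A.1) with $\lambda^2=\lambda^\circ$, $u=0$ and $\pi/(1-\pi)=s$. This gives

$$
\lambda^\circ+s\,\frac{\zeta}{1+s\zeta}(\lambda^1-\lambda^\circ)\in\mathcal M.
$$

By dominated convergence, $\zeta(\lambda^1-\lambda^\circ)\in T$. Apply Step 2 with $f=g/\zeta$.

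*Step 4: conclusion.* Let $\lambda^*=g\lambda^1+(1-g)\lambda^2$, with $\lambda^1,\lambda^2\in\mathcal M$ and arbitrary measurable $g\in[0,1]$. Step 3 and convexity of the cone show that $\lambda^*-\lambda^\circ\in T(\lambda^\circ)$ for every $\lambda^\circ\in\mathcal M$.

Ekeland's (1974) principle states that a continuous function $f\ge0$ on a nonempty complete metric space has a point $y_0$ with $f(y_0)\le f(y)+\frac12d(y,y_0)$ for all $y$. Hence some $\lambda^\circ\in\mathcal M$ satisfies

$$
\Delta:=\|\lambda^\circ-\lambda^*\|\le\|\lambda-\lambda^*\|+\tfrac12\|\lambda-\lambda^\circ\|\qquad\text{for all }\lambda\in\mathcal M.
$$

Insert points $\lambda=\lambda^\circ+s(\lambda^*-\lambda^\circ)+o(s)$ of $\mathcal M$. Then $\Delta\le(1-s)\Delta+s\Delta/2+o(s)$. Thus $\Delta=0$ and $\lambda^*\in\mathcal M$. ∎

The last lemma is the convex case of the representation theorem of Hiai and Umegaki (1977). We include its short proof.

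**Lemma 4.** *A nonempty set is an intensity model if and only if it is closed and stable. The sets $\mathcal K(x)$ may then be taken to be the closures of $\{\mu^i(x):i\ge1\}$ for measurable functions $\mu^i$. The same holds for functions of $(z,x)$, with $F\times m$ in place of $m$.*

*Proof.* An intensity model is clearly closed and stable. Conversely, take a countable dense subset of a closed stable set $\mathcal M$, and let $\mu^1,\mu^2,\dots$ list its rational convex combinations. These belong to $\mathcal M$, and the closure $\mathcal K(x)$ of their values is convex. Each member of $\mathcal M$ is an almost everywhere limit of functions $\mu^i$, and so takes values in $\mathcal K(x)$ almost everywhere.

Suppose now that $\lambda(x)\in\mathcal K(x)$ almost everywhere. Let $\lambda^n(x)$ be the nearest point to $\lambda(x)$ among $\mu^1(x),\dots,\mu^n(x)$, with ties resolved by the index. Stability gives $\lambda^n\in\mathcal M$. Since $\lambda^n\to\lambda$ boundedly almost everywhere, $\lambda\in\mathcal M$. ∎

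### A.3 Proof of Theorem 1

Let $\mathcal M=\{\Psi=\theta_0\}$ be nonempty. Suppose that no $\lambda^*\notin\mathcal M$ satisfies (3) for all $n$ and $\phi$. Every limit point of $\mathcal M$ satisfies (3), by the total variation continuity in A.1. Hence $\mathcal M$ is closed. By (A.2) and Lemma 2, it satisfies the remaining hypothesis of Lemma 3. Lemmas 3 and 4 show that it is an intensity model.

This proves the second assertion of the theorem, and therefore necessity. For sufficiency, use Theorem 2 and reject when $\mathcal E_n\ge n$. If $\mathbb M(\theta)$ is empty, always reject. ∎

### A.4 Proof of Theorem 2

The set $\mathbb M(\theta)$ is stable because each level set is stable. It is closed in $L^1(F\times m)$, because a convergent sequence has a subsequence that converges in $L^1(m)$ for almost every $z$. By Lemma 4, it consists of the measurable functions with values in closed convex sets $\mathcal K(z,x)$.

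We use a pointwise version of the reverse information projection (Grünwald et al., 2024). For $y,v\in[a,b]^{K+1}$, let

$$
\mathrm{kl}(y,v)=\sum_k\{y_k\log(y_k/v_k)-y_k+v_k\},
$$

where sums over $k$ in this subsection include death. This function is strictly convex in $v$. Its unique minimizer $\Pi(y;z,x)$ over $\mathcal K(z,x)$ is continuous in $y$. It is measurable in $(z,x)$ by the measurable maximum theorem (Aliprantis and Border, 2006, Theorem 18.19).

For a covariate-dependent intensity $\mu$, write $\mu^\circ=\Pi(\mu)\in\mathbb M(\theta)$. The first-order condition for the minimum is

$$
\sum_kv_k(\mu_k/\mu_k^\circ-1)\le\sum_k(\mu_k-\mu_k^\circ)\qquad\text{for all }v\in\mathcal K(z,x). \tag{A.3}
$$

For one patient, define

$$
M(\mu)=\exp\Bigl[\sum_k\int_0^\tau Y\{\log(\mu_k/\mu_k^\circ)\,dN_k-(\mu_k-\mu_k^\circ)\,dt\}\Bigr].
$$

Take a sequence $\mu^j$ dense among all covariate-dependent intensities, and put

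$$
\mathcal E_n=\sum_{j\ge1}2^{-j}\prod_{i=1}^nM_i(\mu^j).
$$

*Part (a).* Let $\lambda\in\mathbb M(\theta)$. By (A.3) with $v=\lambda$, the variable $M(\mu)$ is at most the likelihood ratio of the bounded intensity $(\lambda_k\mu_k/\mu_k^\circ)_k$ against $\lambda$, with the same censoring hazard. Hence $EM(\mu)\le1$. Thus $\mathcal E_n$ is a nonnegative supermartingale starting at one, and Ville's maximal inequality gives (a).

*Part (b).* We have

$$
\mathrm{KL}(\mathbb Q_{\lambda,\alpha}\,\|\,\mathbb Q_{\lambda',\alpha})=\int q_{\lambda,\alpha}\,\mathrm{kl}(\lambda,\lambda')\,dm\,dF.
$$

For every $\alpha$, this is minimized at $\lambda'=\lambda^\circ$. Since $q_{\lambda,\alpha}\ge\epsilon p_\lambda>0$ and $\lambda\ne\lambda^\circ$, we obtain $I(\lambda,\alpha)\ge\epsilon I(\lambda,0)>0$. Under $\mathbb Q_{\lambda,\alpha}$,

$$
E\log M(\mu)=\int q_{\lambda,\alpha}\sum_k\{\lambda_k\log(\mu_k/\mu_k^\circ)-\mu_k+\mu_k^\circ\}\,dm\,dF.
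$$

This is continuous in $\mu$ by dominated convergence, and equals $I=I(\lambda,\alpha)$ at $\mu=\lambda$. The strong law, applied to each $\mu^j$, gives $\liminf n^{-1}\log\mathcal E_n\ge I$.

For the converse, $\prod_iM_i(\lambda)$ is the likelihood ratio of $\mathbb Q_{\lambda,\alpha}$ against $\mathbb Q_{\lambda^\circ,\alpha}$. For any $\delta>0$, it is at most $e^{n(I+\delta)}$ with probability tending to one under the former law. Consequently,

$$
E_{\mathbb Q_{\lambda^\circ,\alpha}}\phi\ge e^{-n(I+\delta)}\{E_{\mathbb Q_{\lambda,\alpha}}\phi-o(1)\}.
$$

*Part (c).* Put $\xi=\frac12\sum_k(\sqrt{\lambda_k}-\sqrt{\lambda_k'})^2+\frac12(\sqrt\alpha-\sqrt{\alpha'})^2$. Consider a process with event intensities $\sqrt{\lambda_k\lambda_k'}$, censoring hazard $\sqrt{\alpha\alpha'}$ and an additional killing hazard $\xi$. Its at-risk density is $(q_{\lambda,\alpha}q_{\lambda',\alpha'})^{1/2}$, and its probability of not being killed is the Hellinger affinity. Therefore

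$$
1-\int(d\mathbb Q_{\lambda,\alpha}\,d\mathbb Q_{\lambda',\alpha'})^{1/2}
=\int(q_{\lambda,\alpha}q_{\lambda',\alpha'})^{1/2}\,\xi\,dm\,dF\ \ge\ \epsilon\kappa,
$$

where the inequality compares this identity with the case $\alpha=\alpha'=0$.

By Lemma 1 and stability, $H(\theta)$ and $H(\theta')$ are convex. Two dominated convex sets whose pairwise affinities are at most $\rho$ admit a test from $n$ observations with worst-case errors summing to at most $\rho^n$ (Le Cam, 1986, Section 16.4). Take $\rho=1-\epsilon\kappa$. ∎

### A.5 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* By Theorem 1, all level sets are stable. Let $\lambda^c$ have every component equal to $(a+b)/2$. Fix $\lambda\in\Lambda$ and put $\delta=\lambda-\lambda^c$. Call a measurable set of states $A$ *inert* if $\Psi(\lambda^c+1_A\delta)=\Psi(\lambda^c)$.

Given disjoint sets $A_1,\dots,A_{q+1}$, consider the map

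$$
y\mapsto\Psi\Bigl(\lambda^c+\sum_iy_i1_{A_i}\delta\Bigr)
$$

on the boundary of $[-1,1]^{q+1}$. By the Borsuk–Ulam theorem, a continuous map from this boundary to $\mathbb R^q$ takes the same value at some pair $y,-y$. Choose $i$ with $|y_i|=1$. Combining the two intensities with weight $1/2$ gives $\lambda^c$. Combining them with weight $(1+y_i)/2$ on $A_i$ and $1/2$ elsewhere gives $\lambda^c+1_{A_i}\delta$. Both lie in the same level set, so $A_i$ is inert.

Partition the state space into $n$ sets of equal measure. At most $q$ of them are not inert, and the union $B_n$ of the rest is inert by stability. Since $\lambda^c+1_{B_n}\delta\to\lambda$, continuity gives $\Psi(\lambda)=\Psi(\lambda^c)$. ∎

**Lemma 5.** *If $E_\lambda f$ is finite and constant on an intensity model, then $E_\lambda[f\mid x]$ is the same for any two of its members, for almost all states $x$.*

*Proof.* Take members $\lambda^1,\lambda^2$, a time $t$ and a measurable set $A$ of histories before $t$. Let $\lambda$ equal $\lambda^2$ on states $(s,h)$ with $s>t$ and $h_t\in A$, and equal $\lambda^1$ elsewhere. Then $\lambda$ is in the model, so

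$$
0=E_\lambda f-E_{\lambda^1}f=\int_Ap_{\lambda^1}(t,h)\{E_{\lambda^2}[f\mid t,h]-E_{\lambda^1}[f\mid t,h]\}\,\nu(dh).
$$

The conclusion follows because $t$ and $A$ are arbitrary and $p_{\lambda^1}>0$. ∎

*Proof of Theorem 4(a).* Fix $\lambda^1$ and put $f=L(\tau)-l_{\lambda^1}(\tau)(D\wedge\tau)$. If a robust estimand determines $l_\lambda(\tau)$, then $E_\lambda f=0$ on its level set through $\lambda^1$. Lemma 5 shows that it determines $V_\lambda$.

To prove robustness, let $M_t$ be the right-continuous martingale of conditional expectations of $f$ under $P_{\lambda^1}$. It starts at zero and has bounded jumps, because $V_{\lambda^1}$ is bounded. The martingale representation theorem for point processes (Jacod, 1975) gives

$$
M_t=\sum_k\int_0^{t\wedge D}B_k\,(dN_k-\lambda_k^1\,ds),
$$

where the sum includes death and $B$ is a bounded function of the state.

All laws $P_\lambda$ are equivalent. The pair $(l_\lambda(\tau),V_\lambda)$ equals its value at $\lambda^1$ exactly when $M$ is also a $P_\lambda$-martingale. Under $P_\lambda$, the compensator of $M$ is $\int_0^{t\wedge D}B^\top(\lambda-\lambda^1)\,ds$. The level set is therefore

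$$
\{\lambda:B^\top\lambda=B^\top\lambda^1\text{ almost everywhere}\},
$$

which is an intensity model. ∎

*Proof of Theorem 4(b).* A one-to-one estimand is robust because single points are intensity models. Conversely, suppose that $\Psi$ is robust and $\Psi(\lambda^1)=\Psi(\lambda^2)$. Let $f\in\mathcal F$ be $L(\tau)$ or $D\wedge\tau$. By Lemma 5, $e(x)=E_{\lambda^i}[f\mid x]$ does not depend on $i$.

Let $\rho$ denote a constant intensity with equal components, and put $e_\rho(x)=E_\rho[f\mid x]$. The two laws $(P_\rho+P_{\lambda^i})/2$ have intensities in $\Lambda$ by Lemma 1, and they have the same value of $\Psi$ by linearity. Their conditional means of $f$ are

$$
e+\frac{p_\rho}{p_\rho+p_{\lambda^i}}(e_\rho-e).
$$

Lemma 5 now gives $(e_\rho-e)(p_{\lambda^1}-p_{\lambda^2})=0$ almost everywhere.

The expected remaining lifetime before $\tau$ is $\{1-e^{-\rho(\tau-t)}\}/\rho$, and the expected remaining loss is $\mathbf 1^\top w\{1-e^{-\rho(\tau-t)}\}$. For $t<\tau$, each differs between $\rho=a$ and $\rho=b$. Hence $p_{\lambda^1}=p_{\lambda^2}$ almost everywhere. Finally, $p_\lambda$ determines $\lambda$. Its multiplicative jumps give the recurrent intensities, and its logarithmic derivative between events gives the total intensity. ∎

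### A.6 Proofs of Theorem 5 and Corollary 1

Under $P^\circ=P_{\lambda^\circ}$, the recurrent processes are independent Poisson processes stopped at an independent death time. Let $S$ be its survival function, $R(t)=\int_0^tS$ and $r=\sum_{k=1}^Kw_k\lambda_k^\circ$. Differentiating $lR=\int_0^trS+w_D(1-S)$ shows that $R$ solves

$$
w_Dy''+(l-r)y'+l'y=0. \tag{A.4}
$$

*Step 1: two laws with the same while-alive curve.* Let $\Phi$ solve (A.4) on $[c/2,\tau]$, with $\Phi(c)=1$ and $\Phi'(c)=0$. The Wronskian $\Phi S-R\Phi'$ is nonzero at $c$, and hence throughout this interval. Extend $\Phi$ to a $C^2$ function on $[0,\tau]$ that vanishes near zero. The function

$$
\psi=\{w_D\Phi''+(l-r)\Phi'+l'\Phi\}/w_1
$$

is bounded and vanishes on $[c/2,\tau]$.

Put $\pi_0=\exp(-\int_0^{c/2}\lambda_1^\circ)$. Define a variable $\chi$ from the type 1 Poisson events in $[0,c/2]$ by

$$
\chi=\begin{cases}
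-\pi_0^{-1}\int_0^{c/2}\psi, & \text{if there is no event},\\
\psi(s)/\{\pi_0\lambda_1^\circ(s)\}, & \text{if there is exactly one event, at time }s,\\
0, & \text{otherwise}.
\end{cases}
$$

For the unstopped Poisson process, $E\chi=0$ and $E\{\chi N_1(t)\}=\int_0^t\psi$. Now define the bounded variable

$$
\xi=\frac{\Phi''(D)}{S'(D)}1(D\le\tau)+\frac{\Phi'(\tau)}{S(\tau)}1(D>\tau)+\frac{\chi\,1(c/2<D\le c)}{S(c/2)-S(c)}.
$$

The last term has conditional mean zero given $D$. Thus $E^\circ\{\xi1(D>t)\}=\Phi'(t)$, which gives $E^\circ\xi=0$ and $E^\circ\{\xi(D\wedge t)\}=\Phi(t)$. Moreover,

$$
E^\circ\{\xi L(t)\}=\int_0^tr\Phi'-w_D\Phi'(t)+w_1\int_0^t\psi=l(t)\Phi(t),
$$

by the definition of $\psi$. For small $\sigma>0$, the laws $dP^\pm=(1\pm\sigma\xi)\,dP^\circ$ therefore both have while-alive curve $l$.

Each component of their intensities $\lambda^\pm$ is the corresponding component of $\lambda^\circ$ times a ratio of two conditional expectations of $1\pm\sigma\xi$. This ratio is $1+O(\sigma)$ uniformly. Fix $\sigma$ small enough that $\lambda^\pm\in\Lambda$.

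*Step 2: the intensities after time $c$.* Put $R_\pm=R\pm\sigma\Phi$ and $S_\pm=R_\pm'$. For a patient alive at $t\ge c$, the variable $\xi$ depends only on $D$. Hence $p_{\lambda^\pm}=p_{\lambda^\circ}S_\pm/S$, and the recurrent intensities are those of $\lambda^\circ$. The death hazards are $\lambda_D^\pm=-S_\pm'/S_\pm$. By (A.4), on $[c,\tau]$,

$$
w_D\lambda_D^\pm=l-r+l'\frac{R_\pm}{S_\pm},\qquad
w_D(\lambda_D^+-\lambda_D^-)=\frac{2\sigma l'(\Phi S-R\Phi')}{S_+S_-}\ne0.
$$

Also $\lambda_D^\circ=g_0\lambda_D^++(1-g_0)\lambda_D^-$, where $g_0=S_+/(2S)\in(0,1)$.

*Step 3: matching the prescribed curve.* Let $\tilde R$ solve (A.4) on $[c,\tau]$, with $\tilde l$ in place of $l$ and the same initial values as $R$ at $c$. Define $\tilde\lambda$ by replacing the death hazard of $\lambda^\circ$ after $c$ with

$$
\tilde\lambda_D=-\tilde R''/\tilde R'=(\tilde l-r+\tilde l'\tilde R/\tilde R')/w_D.
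$$

Solutions of linear differential equations depend continuously on the coefficients. Hence $\tilde\lambda_D\to\lambda_D^\circ$ in $C^1[c,\tau]$ as $\delta_0\to0$, uniformly over the admissible $\tilde l$. The two hazards agree at $c$. For small $\delta_0$, we thus have $\tilde\lambda\in\Lambda$, and integrating the differential equation shows that its while-alive curve is $\tilde l$.

On $[c,\tau]$, put $g=(\tilde\lambda_D-\lambda_D^-)/(\lambda_D^+-\lambda_D^-)$. Then $g(c)=g_0(c)$, and $g\to g_0$ in $C^1$ as $\delta_0\to0$. Define

$$
u(t)=1(t>c)\,\frac{d}{dt}\{\operatorname{logit}g(t)-\operatorname{logit}g_0(t)\}.
$$

For small $\delta_0$, we have $0<g<1$ and $|u|\le\bar u$. Apply (A.1) to $\lambda^+,\lambda^-$ with this $u$ and $\pi=1/2$.

Before $c$, both censoring hazards equal $\alpha_0$, and the mixed intensity is $\lambda^\circ$ because $(P^++P^-)/2=P^\circ$. After $c$, the weight in (A.1) is exactly $g(t)$, so the mixed intensity is $\tilde\lambda$. The censoring hazards $\alpha_0-(1-g)u$ and $\alpha_0+gu$ depend only on time. Equation (A.2) is now (4). ∎

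*Proof of Corollary 1.* Put $\rho=(a+b)/2$ and $l(t)=\rho\,\mathbf 1^\top w\,e^{\gamma t}$. Set every component of $\lambda^\circ$ except $\lambda_1^\circ$ equal to $\rho$, and determine $\lambda_1^\circ$ from

$$
r=l+l'R/S-w_D\rho.
$$

This intensity has while-alive curve $l$. For small $\gamma\ne0$, it satisfies the hypotheses of Theorem 5. Apply that theorem with $\tilde l(t)=l(t)\exp\{\delta(t-c)_+^3\}$.

Give the control arm the law $Q_{\lambda^\circ,\alpha_0}$ and the treated arm the law $Q_{\tilde\lambda,\alpha_0}$. This is the required alternative. Apply Lemma 2 to (4), forming the cells from $W$. Every labeling has baseline-dependent censoring and satisfies the spline model at all horizons with $\beta_A=\beta_W=0$. Both conclusions follow as in Remark 1. ∎
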